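\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jord}{Jord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\TAG}{\mathsf{TAG}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Schur}{\mathbb{S}}

\begin{document}

\title[A short disproof of the conjecture of Kashuba and Mathieu]{A short disproof of the conjecture of Kashuba and Mathieu about free Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dotsenko and Hentzel \cite{DH} showed, by a computer calculation in degree $19$, that the conjecture of Kashuba and Mathieu on the homology of Lie algebras attached to free Jordan algebras fails as soon as there are two even generators. In this note, we give a short proof of their theorem that needs no such calculation. The conjecture forces a certain integral depending on a parameter $z$ to vanish identically, whereas its integrand is visibly positive at $z=2/3$. In an independent last section, we also derive the degree $19$ by hand.
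\end{abstract}

\maketitle

\section{Introduction}

Jordan algebras are the commutative, not necessarily associative, algebras that satisfy
\[
a(a^2b)=a^2(ab).
\]
The basic examples are subspaces of associative algebras closed under the symmetrized product. By the work of Shirshov \cite{Shirshov} and Cohn \cite{Cohn}, the free Jordan algebra on two generators is of this kind, and can be described explicitly. With three or more generators, not even the Hilbert series is known.

Kashuba and Mathieu \cite{KM} approached this problem through the Lie algebra that a construction of Tits \cite{Tits}, made functorial by Allison and Gao \cite{AG}, attaches to a Jordan algebra. This Lie algebra carries an action of $\fsl_2$, and they conjectured that, for a free Jordan algebra, neither the trivial nor the adjoint module occurs in its homology beyond the first homology group. From this, they deduced an equation determining the Hilbert series. Shang \cite{Shang} extended the conjecture to superalgebras. Dotsenko and Hentzel \cite{DH} then disproved it for all free Jordan superalgebras with at least two even generators. Their proof, the only one known to us, substitutes the dimensions for two generators into the equation, expands the resulting product by computer, and finds a nonzero term in degree~$19$.

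In this note, we show that nothing has to be expanded. The equation for two generators can be written as
\[
\int_0^\pi F(z,\theta)\,(1+2\cos\theta+2z)(1-\cos\theta)\,d\theta=0,
\]
where $F$ is an exponential built from the Hilbert series. That series is a rational function, so the equation can be continued analytically around its pole $z=1/2$. For real $z$ just beyond the pole, all three factors of the integrand are positive, which is absurd. The same argument shows that the predicted dimension is wrong in infinitely many degrees.

The equation is due to Kashuba and Mathieu, and we include its derivation. The theorem, and the plan of deducing it from the case of two generators, are due to Dotsenko and Hentzel. Looking for a real point at which a relation between Hilbert series has the wrong sign is an idea familiar from the work of Golod and Shafarevich \cite{GS}. Our contribution is the use of analytic continuation to reach such a point.

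Section \ref{sec:conjecture} recalls the conjecture and derives the equation, and Section~\ref{sec:counterexamples} proves the theorem. Section \ref{sec:nineteen} is a supplement on which that proof does not depend; it explains why the first wrong prediction occurs exactly in degree $19$.

\section{The Tits--Allison--Gao Lie algebra and the conjectures of Kashuba and Mathieu}\label{sec:conjecture}

The ground field $\Bbbk$ has characteristic zero, and free algebras have no unit. We write $e,f,h$ for the usual basis of $\fsl_2$, $K$ for its Killing form, and $L(0)$, $L(2)$ for its trivial and adjoint modules. For a Jordan algebra $J$, put $D_{a,b}(c):=a(bc)-b(ac)$ and
\[
\calB(J):=\Lambda^2(J)/(ab\wedge c+bc\wedge a+ca\wedge b\colon a,b,c\in J).
\]
The \emph{Tits--Allison--Gao Lie algebra} \cite{AG,KM} is $\TAG(J):=\fsl_2\otimes J\oplus\calB(J)$, with the bracket
\begin{gather*}
[x\otimes a,y\otimes b]=[x,y]\otimes ab+\tfrac12K(x,y)\,a\wedge b,\\
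[a\wedge b,x\otimes c]=x\otimes D_{a,b}(c),\\
[a\wedge b,c\wedge d]=D_{a,b}(c)\wedge d+c\wedge D_{a,b}(d).
\end{gather*}
The Lie algebra $\fsl_2$ acts on it by derivations, through the first factor of $\fsl_2\otimes J$ and trivially on $\calB(J)$. All of this is functorial in $J$, and extends to superalgebras by the Koszul sign rule.

\begin{conjecture}[{\cite[Conjecture 2]{KM}, \cite{Shang}}]\label{conj:homology}
If $J$ is a finitely generated free Jordan algebra or superalgebra and $k>1$, then neither $L(0)$ nor $L(2)$ occurs in $H_k(\TAG(J),\Bbbk)$.
\end{conjecture}

To a series $A(z)=\sum_{n\ge1}a_nz^n$ with integer coefficients and an integer $m\ge1$, we associate the formal power series in $z$
\begin{gather}
F_A(z,\theta):=\prod_{n\ge1}(1-2z^n\cos\theta+z^{2n})^{a_n}
=\exp\Bigl(-2\sum_{k\ge1}\frac{\cos k\theta}{k}A(z^k)\Bigr),\label{eq:F}\\
R_{m,A}(z):=\frac1\pi\int_0^\pi F_A(z,\theta)\,(1+2\cos\theta+mz)(1-\cos\theta)\,d\theta.\label{eq:R}
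\end{gather}
The second expression in \eqref{eq:F} comes from expanding $\log(1-z^ne^{\pm i\theta})$, and the integral in \eqref{eq:R} is taken coefficient by coefficient.

\begin{conjecture}[{\cite[Conjecture 1, weakest version]{KM}}]\label{conj:dimensions}
The Hilbert series $A$ of the free Jordan algebra $\Jord(x_1,\ldots,x_m)$ satisfies $R_{m,A}=0$.
\end{conjecture}

In \cite{KM}, the series $R_{m,A}$ is written as a residue in $t=e^{i\theta}$. Its coefficient of $z^n$ is $-a_n$ plus a polynomial in $a_1,\ldots,a_{n-1}$, so the equation $R_{m,A}=0$ has a unique solution $A$, whose coefficients we call the \emph{predicted dimensions}.

\begin{proposition}[\cite{KM}]\label{prop:euler}
For each $m$, Conjecture \ref{conj:homology} for $\Jord(x_1,\ldots,x_m)$ implies Conjecture \ref{conj:dimensions} for the same algebra.
\end{proposition}

\begin{proof}
Let $J=\Jord(x_1,\ldots,x_m)$. The Lie algebra $\fg=\TAG(J)$ inherits from $J$ a positive grading, with finite-dimensional components $L(2)^{a_n}\oplus L(0)^{b_n}$. Since $[h\otimes a,e\otimes b]=2e\otimes ab$ and $[h\otimes a,h\otimes b]=4\,a\wedge b$, the $\fsl_2$-submodule $[\fg,\fg]$ equals $\fsl_2\otimes J^2\oplus\calB(J)$. Thus $H_1(\fg,\Bbbk)$ is $L(2)^m$ placed in degree one, while $H_0(\fg,\Bbbk)$ is $L(0)$ placed in degree zero.

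Write the character of a finite-dimensional $\fsl_2$-module with even weights as $\sum_jc_je^{ij\theta}$, where $c_j$ is the dimension of the space of weight $2j$. The multiplicities of $L(0)$ and $L(2)$ are $c_0-c_1$ and $c_1-c_2$. They are obtained by averaging the character over $[0,\pi]$ against $1-\cos\theta$ and against
\[
\cos\theta-\cos2\theta=(1+2\cos\theta)(1-\cos\theta),
\]
respectively. The alternating sum of the graded characters of the $H_k(\fg,\Bbbk)$ equals that of the $\Lambda^k(\fg)$, which is $P(z)F_A(z,\theta)$ with $P(z)=\prod_{n\ge1}(1-z^n)^{a_n+b_n}$. Hence Conjecture \ref{conj:homology} gives
\begin{gather*}
\frac{P(z)}{\pi}\int_0^\pi F_A(z,\theta)(1-\cos\theta)\,d\theta=1,\\
\frac{P(z)}{\pi}\int_0^\pi F_A(z,\theta)(1+2\cos\theta)(1-\cos\theta)\,d\theta=-mz.
\end{gather*}
Adding $mz$ times the first equality to the second, we get $P(z)R_{m,A}(z)=0$, and $P(z)$ is invertible.
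\end{proof}

\section{Counterexamples to the conjecture}\label{sec:counterexamples}

\subsection{The case of two even generators}

The theorem of Shirshov and Cohn \cite{Shirshov,Cohn} identifies $\Jord(x_1,x_2)$ with the space of elements of the free associative algebra on $x_1,x_2$ that are fixed by reversal of words. Among the $2^n$ words of length $n$ there are $2^{\lceil n/2\rceil}$ palindromes, so $\dim\Jord(x_1,x_2)_n=\frac12(2^n+2^{\lceil n/2\rceil})$, and the Hilbert series is
\begin{equation}\label{eq:A}
A(z)=\frac{z}{1-2z}+\frac{z+z^2}{1-2z^2}.
\end{equation}

\begin{proposition}\label{prop:two}
Conjectures \ref{conj:homology} and \ref{conj:dimensions} are both false for $\Jord(x_1,x_2)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:euler}, it is enough to show that $R_{2,A}\ne0$. The rational function \eqref{eq:A} is holomorphic on the connected open set
\[
\Omega=\{z\in\mathbb{C}\colon |z|<1/\sqrt2,\ z\ne1/2\}.
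\]
For $z\in\Omega$ and $k\ge2$, we have $|z^k|\le|z|^2<1/2$, so every $A(z^k)$ is holomorphic on $\Omega$ too. As $A(0)=0$, on each compact subset of $\Omega$ we have $|A(z^k)|\le C|z|^k$ with $C$ independent of $k$. The sum in the exponent of \eqref{eq:F} therefore converges locally uniformly on $\Omega\times[0,\pi]$. With $F_A$ given by that exponential, the integral \eqref{eq:R} is a holomorphic function on $\Omega$, whose Taylor series at $0$ is $R_{2,A}$.

Now take $z=2/3\in\Omega$. All the numbers $A(z^k)$ are real, so $F_A(z,\theta)$ is the exponential of a real number, and is positive. Also $1+2\cos\theta+2z\ge1/3$, and $1-\cos\theta>0$ for $0<\theta\le\pi$. The integral is thus positive at $z=2/3$. By the identity theorem, its Taylor series at $0$ is not zero.
\end{proof}

\subsection{The general case}

We can now deduce the theorem of Dotsenko and Hentzel.

\begin{theorem}[\cite{DH}]\label{th:main}
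For all $m>1$ and $n\ge0$, Conjecture \ref{conj:homology} is false for the free Jordan superalgebra
\[
J=\Jord(x_1,\ldots,x_m\mid y_1,\ldots,y_n)
\]
on $m$ even and $n$ odd generators.
\end{theorem}

\begin{proof}
The natural map $\Jord(x_1,x_2)\to J$ has a left inverse, which sends all generators other than $x_1,x_2$ to zero. By functoriality, the $\fsl_2$-module $H_k(\TAG(\Jord(x_1,x_2)),\Bbbk)$ is a direct summand of $H_k(\TAG(J),\Bbbk)$. By Proposition \ref{prop:two}, this summand contains $L(0)$ or $L(2)$ for some $k>1$.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop:two} gives $R_{m,A}\ne0$ for every $m\ge2$ and every rational series $A\in z\mathbb{Z}[[z]]$. Indeed, let $\Omega$ be the open unit disc without the points that have a pole of $A$ among their powers. Each smaller disc centred at $0$ contains only finitely many such points, so $\Omega$ is open and connected, and contains a real point $z>1/m$, where the integral is positive. Thus the generating series of the predicted dimensions is never rational for $m\ge2$. In particular, for $m=2$ the prediction is wrong in infinitely many degrees.
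\end{remark}

\section{The case of degrees not exceeding \texorpdfstring{$19$}{19}}\label{sec:nineteen}

The proof of Theorem \ref{th:main} is complete, but it does not locate the first wrong prediction. In this section, we recover that numerical finding of \cite{DH} without a computer. The method is a Gaussian transform, similar in spirit to the one used by Murthy \cite{Murthy} for unitary matrix integrals.

We use the notation $p_k$, $h_k$, $e_k$, $s_\mu$, $\langle-,-\rangle$ of \cite{Macdonald} for symmetric functions in variables $\xi_1,\xi_2,\ldots$, and the Schur functors $\Schur_\mu$ on superspaces \cite{BR}. For a partition $\mu$, let $\mu'$ be its conjugate and $r(\mu)$ the number of its diagonal boxes. We need the classical identity
\begin{equation}\label{eq:JPW}
\sum_{l\ge0}s_{(l,l)}=\Delta\prod_{i<j}(1-\xi_i\xi_j)^{-1},
\qquad \Delta:=\sum_\mu(-1)^{|\mu|/2-r(\mu)}s_\mu,
\end{equation}
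where $\mu$ runs over the partitions with $\mu'_i=\mu_i+3$ for $1\le i\le r(\mu)$. It is the Euler characteristic of the J\'ozefiak--Pragacz--Weyman resolution for Pfaffians of size four \cite{JPW}; see also \cite[Sec.~6.4]{Weyman} and \cite[Sec.~4]{GKR}.

\begin{proposition}\label{prop:nineteen}
For the series \eqref{eq:A}, we have $R_{2,A}(z)=2z^{19}+O(z^{20})$. Thus the predicted dimension of $\Jord(x_1,x_2)_n$ is correct for $n\le18$, and too large by $2$ for $n=19$.
\end{proposition}

\begin{proof}
We work with power series in $z$ whose coefficients are symmetric functions, and write $\sim$ for equality up to a factor in $1+z\mathbb{Q}[[z]]$. Put $v_k=2z^k$ and
\[
G=\exp\Bigl(-\sum_{k\ge1}\frac1{2k}\Bigl(\frac{v_k}{1-v_k}\,p_k^2+\frac{v_k+v_{2k}}{1-v_{2k}}\,p_{2k}\Bigr)\Bigr).
\]
The two fractions in the inner bracket add up to $2A(z^k)$. On the pair of variables $e^{\pm i\theta/2}$, we have $p_{2k}=p_k^2-2=2\cos k\theta$ and $h_2=1+2\cos\theta$, and hence $G\sim F_A$. On the same pair, $s_\lambda$ becomes an $\fsl_2$-character that contains $L(0)$ once if $\lambda=(l,l)$ for some $l$, and does not contain it otherwise. By \eqref{eq:JPW},
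\begin{equation}\label{eq:pairing}
R_{2,A}\sim\Bigl\langle\sum_{l\ge0}s_{(l,l)},(h_2+v_1)G\Bigr\rangle
=\bigl\langle\Delta,T((h_2+v_1)G)\bigr\rangle,
\end{equation}
where $T$ is adjoint to multiplication by $\prod_{i<j}(1-\xi_i\xi_j)^{-1}=\exp\sum_k\frac{p_k^2-p_{2k}}{2k}$.

Let us compute the effect of $T$. The adjoint of $p_k$ is $\partial_k:=k\,\partial/\partial p_k$, so $T=\exp\sum_k\frac{\partial_k^2-\partial_{2k}}{2k}$. This operator commutes with $\partial_k$ and satisfies
\[
Tp_k=(p_k+\partial_k-\eta_k)T,
\]
where $\eta_k$ is $1$ for even $k$ and $0$ for odd $k$. The series $G$ is annihilated by the operators $(1-v_k)\partial_k+v_kp_k+\eta_k(v_{k/2}+v_k)$, so $TG$ is annihilated by the operators $\partial_k+v_kp_k+\eta_kv_{k/2}$. So is
\[
Q:=\exp\Bigl(-\sum_{k\ge1}\frac{v_k}{2k}(p_k^2+p_{2k})\Bigr)=\prod_{i\le j}(1-z\xi_i\xi_j)^2.
\]
Therefore every $\partial_k$ kills $(TG)/Q$, and $TG\sim Q$. As $h_2=\frac12(p_1^2+p_2)$, we obtain
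\[
T((h_2+v_1)G)\sim\bigl(\tfrac12(p_1+\partial_1)^2+\tfrac12(p_2+\partial_2-1)+v_1\bigr)Q=qQ,
\]
where $q=\frac12((1-v_1)^2p_1^2+(1-v_2)p_2)$. Note that $q$ is a $\mathbb{Q}[z]$-linear combination of $h_2$ and $e_2$, and that $q=h_2+O(z)$. If $Q_j$ denotes the character of the functor $Y\mapsto\Lambda^j(S^2Y\oplus S^2Y)$, then \eqref{eq:pairing} becomes
\begin{equation}\label{eq:sum}
R_{2,A}\sim\sum_{j\ge0}(-z)^j\langle\Delta,qQ_j\rangle.
\end{equation}

Suppose that $s_\mu$ occurs both in $\Delta$ and in $qQ_j$. Then $|\mu|=2j+2$, so $r:=r(\mu)\ge1$, and $\Schur_\mu$ is a summand of the functor
\[
E(Y)=Y^{\otimes2}\otimes\Lambda^j(S^2Y\oplus S^2Y).
\]
Take a superspace $Y=Y_0\oplus Y_1$ of dimension $(r\mid r)$, and give $Y_0$ weight $-1$ and $Y_1$ weight $1$. The part of positive weight in $S^2Y$ is even, of weight $2$ and of dimension $\binom r2$, so the weights of $E(Y)$ are at most $2+2r(r-1)$. On the other hand, let $\nu$ consist of the first $r$ columns of $\mu$. The summand $\Schur_\nu(Y_1)\otimes\Schur_{\mu/\nu}(Y_0)$ of $\Schur_\mu(Y)$ is nonzero, because $\nu$ has $r$ columns and $\mu/\nu$ has at most $r$ rows. Its weight is $\sum_{i\le r}(\mu'_i-(\mu_i-r))=r(r+3)$. Hence
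\[
r(r+3)\le2+2r(r-1),
\]
that is, $r(5-r)\le2$, which forces $r\ge5$. Then $\mu'_5=\mu_5+3\ge8$, so $\mu$ contains the rectangle $(5^8)$. We conclude that $j\ge19$, with equality only for $\mu=(5^8)$. This partition has the sign $-1$ in $\Delta$, so \eqref{eq:sum} gives
\[
R_{2,A}=\langle s_{(5^8)},h_2Q_{19}\rangle\,z^{19}+O(z^{20}).
\]

To find the coefficient, take for $Y$ a purely odd copy of a five-dimensional space $W$. This turns $\Schur_\lambda(Y)$ into $\Schur_{\lambda'}(W)$, so we are looking for the multiplicity of $(\det W)^8$ in $\Lambda^2W\otimes\Lambda^{19}M$, where $M=\Lambda^2W\oplus\Lambda^2W$. Since $\dim M=20$ and $\Lambda^{20}M\cong(\det W)^8$, we have $\Lambda^{19}M\cong M^*\otimes(\det W)^8$. The multiplicity is therefore $\dim\Hom_{GL(W)}(M,\Lambda^2W)=2$.

The claim about predicted dimensions follows, because the coefficient of $z^n$ in $R_{2,A}$ is $-a_n$ plus a polynomial in $a_1,\ldots,a_{n-1}$.
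\end{proof}

\end{document}
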